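\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\GCH}{\mathrm{GCH}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[A Club Minimal Kurepa Tree in $L$]{A Club Minimal Kurepa Tree in the Constructible Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lamei Ramandi showed that $\GCH$ is consistent with the existence of a Kurepa tree which has no Aronszajn subtree and is club isomorphic to each of its downward closed everywhere Kurepa subtrees. We give a short proof, without forcing, by constructing such a tree in $L$.
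\end{abstract}

\maketitle

\section{Introduction}

Abraham and Shelah \cite{AS} proposed comparing $\omega_1$-trees on a closed unbounded set of levels. Write $T\rest C$ for the set of nodes of $T$ with height in $C$, and call $S$ and $T$ \emph{club isomorphic} when $S\rest C\cong T\rest C$ for some club $C\subseteq\omega_1$. By their work, under $\mathrm{PFA}$ the normal Aronszajn trees form a single class for this relation. Lamei Ramandi took up the study of Kurepa trees from this point of view. Here the natural trees to consider are the \emph{everywhere Kurepa} ones, that is, the Kurepa trees in which each node lies on at least $\omega_2$ cofinal branches.

\begin{thm}[\cite{LR}]\label{old}
Consistently, $\GCH$ holds and some Kurepa tree without Aronszajn subtrees is club isomorphic to each of its downward closed everywhere Kurepa subtrees.
\end{thm}

The proof in \cite{LR} forces a Kurepa tree and then adds the isomorphisms by a countable support iteration. The iterands are not shown to be proper, and preservation theorems are needed for $\omega_1$, for $\omega_2$, for the set of cofinal branches, and for the absence of Aronszajn subtrees. The later work on Kurepa lines \cite{line} develops the same method. We will prove the following theorem, which implies Theorem \ref{old} because $L$ satisfies $\mathrm{ZFC}+\GCH$.

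\begin{thm}\label{main}
Assume $V=L$. Then there is an everywhere Kurepa tree $T$ which has no Aronszajn subtree and is club isomorphic to each of its downward closed everywhere Kurepa subtrees.
\end{thm}

The construction does not anticipate any isomorphisms. It follows one rule: for every countable level $M$ of $L$ which is relevant to a limit ordinal $\delta$, each node of height $\delta$ must either belong to $M$ or be generic over $M$. This rule makes $T$ homogeneous, excludes Aronszajn subtrees, and puts a full cone of $T$ inside every Kurepa subtree. An isomorphism with an everywhere Kurepa subtree $U$ can then be written down. It fixes the boundary of $U$ and rearranges the cones attached to that boundary.

The closest earlier constructions are Jensen's Kurepa tree without Aronszajn subtrees in $L$ (see \cite{Dev74}) and its variant by Lamei Ramandi and Todorcevic \cite{LRT}. Like them, we follow Solovay's construction of a Kurepa tree in $L$ and obtain new branches from a chain of Skolem hulls (see \cite{Dev84}). A comparison of collapsed hulls, of the kind used in Lemma \ref{kurepa}, also occurs in \cite{LRT}. The use of generic paths at limit levels goes back to Jensen's Souslin trees (see \cite{DJ}). The form of homogeneity we use, and the device of defining a branch along a club from choices fixed in advance, can be found in \cite{BR}.

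We build $T$ in Section \ref{construction}. In Section \ref{minimality} we analyze its subtrees and prove Theorem \ref{main}.

Our trees are downward closed subsets of $2^{<\omega_1}$, ordered by inclusion. Subtrees are also downward closed, except in Remark \ref{arbitrary}. The height of a node $t$ is $\Ht(t)=\dom(t)$, and $T_\alpha$ and $T_{<\alpha}$ are the sets of nodes of height $\alpha$ and of height less than $\alpha$. The set $\Bcal(T)$ of \emph{cofinal branches} consists of those $b\in2^{\omega_1}$ whose proper initial segments all lie in $T$. An uncountable tree with countable levels is an \emph{$\omega_1$-tree}; it is \emph{Aronszajn} when $\Bcal(T)=\emptyset$ and \emph{Kurepa} when $|\Bcal(T)|\geq\omega_2$. For $s\in T$, the \emph{cone} $T[s]$ is the set of nodes of $T$ comparable with $s$. A set $D\subseteq T$ is \emph{dense} if every node has an extension in $D$, and a sequence \emph{meets} $D$ if one of its proper initial segments is in $D$. If $\dom(s)\leq\dom(t)$, then $s*t$ is the result of replacing the initial segment $t\rest\dom(s)$ of $t$ by $s$.

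\section{Condensation, Generic Paths and Homogeneity}\label{construction}

Assume $V=L$ from now on. We use only the following classical facts about $L$, for which see \cite{Dev84}. The set $L_{\omega_2}$ equals $H_{\omega_2}$, satisfies $\mathrm{ZF}^-$ (set theory without the power set axiom), and has a well ordering definable without parameters. By G\"odel's condensation lemma, the transitive collapse $\bar N$ of a countable $N\prec L_{\omega_2}$ is $L_\nu$ for some $\nu<\omega_1$.

\begin{defn}
A \emph{stage} is a set $L_\nu$, with $\nu<\omega_1$, which satisfies $\mathrm{ZF}^-$.
\end{defn}

Each $\bar N$ as above is a stage, and so every hereditarily countable set belongs to a stage. If $M$ and $M'$ are stages, then $M\subseteq M'$ or $M'\in M$. The next lemma is the familiar step in Jensen's proof of $\diamondsuit^+$.

\begin{lem}\label{hulls}
For every $a\in L_{\omega_2}$ there are a club $C\subseteq\omega_1$ and a continuous $\subseteq$-increasing chain $\langle N_\delta:\delta\in C\rangle$ of countable elementary submodels of $L_{\omega_2}$ such that for all $\delta\in C$,
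\begin{enumerate}
\item $a\in N_\delta$ and $N_\delta\cap\omega_1=\delta$, and
\item $C\cap\delta\in M$ for every stage $M$ with $\bar N_\delta\in M$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\gamma<\omega_1$, let $N_\gamma$ consist of the sets definable in $L_{\omega_2}$ from $a$ and ordinals below $\gamma$. These form a continuous chain of countable elementary submodels, so $C=\{\delta<\omega_1:N_\delta\cap\omega_1=\delta\}$ is a club. Let $\delta\in C$, and let $\bar a$ be the image of $a$ in $\bar N_\delta$. For $\gamma<\delta$, the set $N_\gamma\cap\omega_1$ consists of the ordinals below $\delta$ which are definable in $\bar N_\delta$ from $\bar a$ and ordinals below $\gamma$. A stage with $\bar N_\delta$ as an element contains the satisfaction relation of $\bar N_\delta$, and therefore contains $C\cap\delta$.
\end{proof}

We now define $T$ level by level, so that the levels are countable and each node has extensions in all higher levels. Let $T_0=\{\emptyset\}$ and $T_{\alpha+1}=\{t^\frown i:t\in T_\alpha,\ i<2\}$.

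Suppose that $\delta<\omega_1$ is a limit ordinal and $T_{<\delta}$ is given. A \emph{path} is an $x\in2^\delta$ whose proper initial segments all lie in $T_{<\delta}$. It is \emph{$M$-generic} if it meets every dense subset of $T_{<\delta}$ which belongs to $M$. Let
\[
\Mcal_\delta=\{M: M\text{ is a stage},\ T_{<\delta}\in M,\text{ and }M\models\text{``$\delta$ is uncountable''}\}.
\]
This set is countable, because some stage contains a map from $\omega$ onto $\delta$. So for each $s\in T_{<\delta}$ we can choose a path $g_\delta(s)$ extending $s$ which is $M$-generic for all $M\in\Mcal_\delta$: take the union of an increasing $\omega$-sequence of nodes above $s$, with heights cofinal in $\delta$, which visits each of the countably many dense sets involved. Choose a stage $K_\delta$ which has $\Mcal_\delta$ and the function $g_\delta$ as elements. Let $T_\delta$ be the set of all paths $x\in K_\delta$ such that
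\begin{equation}\label{rule}
\text{for every }M\in\Mcal_\delta,\text{ either }x\in M\text{ or }x\text{ is }M\text{-generic.}
\end{equation}
Then $T_\delta$ is countable and contains every $g_\delta(s)$. This completes the definition of the $\omega_1$-tree $T$. Let $g$ be the function $\delta\mapsto g_\delta$.

\begin{lem}\label{homogeneous}
If $s,t\in T$ and $\Ht(s)\leq\Ht(t)$, then $s*t\in T$.
\end{lem}

\begin{proof}
We argue by induction on $\delta=\Ht(t)$. The only nontrivial case is that $\delta$ is a limit ordinal greater than $\Ht(s)$. By the induction hypothesis $s*t$ is a path. It belongs to every stage containing $t$ and $T_{<\delta}$, and in particular to $K_\delta$. So it suffices to show that if $M\in\Mcal_\delta$ and $t$ is $M$-generic, then so is $s*t$.

Let $D\in M$ be dense in $T_{<\delta}$, and put
\[
D'=\{u\in T_{<\delta}:\Ht(u)\geq\Ht(s)\text{ and }s*u\in D\}\in M.
\]
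Given $u\in T_{<\delta}$ with $\Ht(u)\geq\Ht(s)$, choose $v\in D$ extending the node $s*u$. Then $u*v$ is a node extending $u$, and it is in $D'$ since $s*(u*v)=v$. Thus $D'$ is dense. Hence $t$ meets $D'$, and so $s*t$ meets $D$.
\end{proof}

The two alternatives in \eqref{rule} have the following meaning for elementary submodels.

\begin{fact}\label{collapse}
Let $N\prec L_{\omega_2}$ be countable, with $T\in N$ and $\delta=N\cap\omega_1$. Then $T\cap N=T_{<\delta}$ and $\bar N\in\Mcal_\delta$. Moreover, for every path $x\in2^\delta$,
\begin{enumerate}
\item $x\in\bar N$ if and only if $x=b\rest\delta$ for some $b\in\Bcal(T)\cap N$, and
\item $x$ is $\bar N$-generic if and only if $x$ meets every dense subset of $T$ which belongs to $N$.
\end{enumerate}
\end{fact}

\begin{proof}
Countable elements of $N$ are subsets of $N$. Hence $T\cap N=T_{<\delta}$, and the collapse fixes the hereditarily countable elements of $N$. It therefore sends each $X\in N$ with $X\subseteq H_{\omega_1}$ to $X\cap N$. In particular it sends $\omega_1$ to $\delta$ and $T$ to $T_{<\delta}$, so $\bar N\in\Mcal_\delta$. By elementarity, the paths and the dense subsets of $T_{<\delta}$ in $\bar N$ are exactly the images of the cofinal branches and the dense subsets of $T$ in $N$.
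\end{proof}

\begin{lem}\label{kurepa}
$T$ is everywhere Kurepa.
\end{lem}

\begin{proof}
Let $B\subseteq\Bcal(T)$ have size at most $\omega_1$. We will find a cofinal branch outside $B$. Apply Lemma \ref{hulls} to $a=(T,g,B)$, and define $x_\delta$ for $\delta\in C$ by
\[
x_\delta=
\begin{cases}
g_\delta(\emptyset)&\text{if }\delta=\min C,\\
g_\delta(x_\gamma)&\text{if }\gamma=\max(C\cap\delta),\\
\bigcup_{\gamma\in C\cap\delta}x_\gamma&\text{if $\delta$ is a limit point of }C.
\end{cases}
\]
We check by induction that $x_\delta$ is $\bar N_\delta$-generic and belongs to $T_\delta$. In the first two cases this holds by the choice of $g_\delta$, since $\bar N_\delta\in\Mcal_\delta$.

Let $\delta$ be a limit point of $C$. Then $x_\delta$ is a path. A dense subset of $T$ in $N_\delta$ belongs to $N_\gamma$ for some $\gamma\in C\cap\delta$, and so is met by $x_\gamma$. Hence $x_\delta$ is $\bar N_\delta$-generic, by Fact \ref{collapse}. Now there are two kinds of stages $M$.
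\begin{itemize}
\item If $M\subseteq\bar N_\delta$, then $x_\delta$ is $M$-generic.
\item If $\bar N_\delta\in M$, then $C\cap\delta\in M$. Also $g\rest\delta\in M$, since $g\rest\delta$ is the image of $g$ in $\bar N_\delta$. The recursion defining $x_\delta$ uses only these two parameters and is absolute for $M$. So $x_\delta\in M$.
\end{itemize}
This proves \eqref{rule} for $x_\delta$. As $K_\delta$ is of the second kind, $x_\delta\in T_\delta$.

Thus $b=\bigcup_{\delta\in C}x_\delta$ is a cofinal branch. Since $|B|\leq\omega_1$, each $c\in B$ belongs to some $N_\delta$. Then $x_\delta$ meets the dense set $\{t\in T:t\not\subseteq c\}$, so $b\neq c$. This shows that $T$ is Kurepa.

Finally, let $s\in T_\alpha$. Some node of the countable level $T_\alpha$ lies on $\omega_2$ cofinal branches. By Lemma \ref{homogeneous}, the map $b\mapsto s*b$ sends these injectively to cofinal branches through $s$.
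\end{proof}

\section{Minimality of the Tree}\label{minimality}

The proof of Theorem \ref{main} rests on the following consequence of \eqref{rule}.

\begin{lem}\label{capture}
Assume $W$ is a subtree of $T$ which contains no cone of $T$, $N\prec L_{\omega_2}$ is countable, $T,W\in N$, and $\delta=N\cap\omega_1$. If all proper initial segments of $t\in T_\delta$ are in $W$, then $t=b\rest\delta$ for some $b\in\Bcal(W)\cap N$. In particular $t\in W$.
\end{lem}

\begin{proof}
The set $T\setminus W$ is dense and belongs to $N$, but $t$ does not meet it. By \eqref{rule} and Fact \ref{collapse}, $t=b\rest\delta$ for some $b\in\Bcal(T)\cap N$. Since $b\rest\alpha\in W$ for all $\alpha\in N\cap\omega_1$, elementarity gives $b\in\Bcal(W)$.
\end{proof}

\begin{cor}\label{cone}
Every Kurepa subtree of $T$ contains a cone of $T$.
\end{cor}

\begin{proof}
Suppose that the subtree $W$ contains no cone, and apply Lemma \ref{hulls} to $(T,W)$. Let $b\in\Bcal(W)$. By Lemma \ref{capture}, for each limit point $\delta$ of $C$ there are $\gamma\in C\cap\delta$ and $c\in\Bcal(W)\cap N_\gamma$ with $c\rest\delta=b\rest\delta$. By the pressing down lemma one $\gamma$ works for uncountably many $\delta$, and since $N_\gamma$ is countable, so does one $c$. Then $b=c$. Hence $\Bcal(W)\subseteq\bigcup_{\gamma\in C}N_\gamma$, which has size $\omega_1$.
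\end{proof}

\begin{prop}\label{iso}
$T$ is club isomorphic to each of its everywhere Kurepa subtrees.
\end{prop}

\begin{proof}
Let $U\neq T$ be such a subtree, and consider its boundary
\[
W=\{u\in U:T[u]\not\subseteq U\}.
\]
This is a subtree which contains the root and contains no cone of $T$. Apply Lemma \ref{hulls} to $(T,U,W)$ and let $E=C\cup\{0\}$. We will show that $T\rest E\cong U\rest E$.

Let $A$ be the set of minimal elements of $(T\rest E)\setminus W$, and for $r\in A$ let $T^r=\{t\in T\rest E:r\subseteq t\}$. If $r\in U$, then $T^r\subseteq U$ because $r\notin W$. If $r\notin U$, then $T^r$ is disjoint from $U$. So we have partitions
\begin{equation}\label{partition}
T\rest E=(W\rest E)\cup\bigcup_{r\in A}T^r,\qquad
U\rest E=(W\rest E)\cup\bigcup_{r\in A\cap U}T^r.
\end{equation}
The height of an element of $A$ is not $0$, and by Lemma \ref{capture} it is not a limit point of $E$. Thus each element of $A$ has an immediate predecessor in $T\rest E$, which lies in $W$. For $w\in W\rest E$, let $A_w$ be the set of elements of $A$ with immediate predecessor $w$. That is,
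\[
A_w=\{r\in T_\delta\setminus W:w\subseteq r\},
\]
where $\delta$ is the least element of $C$ above $\Ht(w)$.

We claim that $A_w\cap U$ is infinite. The subtree $U\cap T[w]$ is Kurepa, so by Corollary \ref{cone} there is a node $s\supseteq w$ with $T[s]\subseteq U$. Since $w\in N_\delta$, we can find such an $s$ in $N_\delta$, and then $\Ht(s)<\delta$. As $\delta$ is a limit ordinal and every node splits, $s$ has infinitely many extensions in $T_\delta$. All of them are in $A_w\cap U$.

Since each $A_w$ is countable, there is a bijection $h:A\to A\cap U$ which maps $A_w$ onto $A_w\cap U$ for every $w\in W\rest E$. Define $f:T\rest E\to U\rest E$ by
\[
f(t)=
\begin{cases}
t&\text{if }t\in W,\\
h(r)*t&\text{if }t\in T^r,\ r\in A.
\end{cases}
\]
By Lemma \ref{homogeneous}, $f$ maps $T^r$ isomorphically onto $T^{h(r)}$, with inverse $t\mapsto r*t$. So $f$ is a level preserving bijection, by \eqref{partition}. It remains to compare nodes from different pieces. Nodes in distinct sets $T^r$ are incomparable, and none of them is below a node of $W$. If $r\in A_w$, $t\in T^r$ and $v\in W\rest E$, then both $v\subseteq t$ and $v\subseteq f(t)$ are equivalent to $v\subseteq w$. Hence $f$ is an isomorphism.
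\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{kurepa} and Proposition \ref{iso}, we only need to show that every uncountable subtree $W$ of $T$ has a cofinal branch. If $W$ contains a cone, this follows from Lemma \ref{kurepa}. Otherwise take a countable $N\prec L_{\omega_2}$ with $T,W\in N$, and apply Lemma \ref{capture} to any node of $W$ of height $N\cap\omega_1$.
\end{proof}

\begin{rmk}\label{arbitrary}
It follows in the usual way that no subset of $T$, downward closed or not, is an Aronszajn tree in the inherited order. Suppose $S$ were one. Its downward closure has a cofinal branch $b$, and only countably many elements of $S$ lie on $b$. Choose a node $s\subseteq b$ strictly above all of them. The minimal elements of $\{t\in S:s\subseteq t\}$ have the same predecessors in $S$, so there are only countably many of them. None lies on $b$, so some node $s'$ with $s\subseteq s'\subseteq b$ is incomparable with all of them. Then $s'$ has no extension in $S$, contrary to the choice of $b$.
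\end{rmk}

\section{Concluding remarks}

The tree $T$ is minimal in a stronger sense than the one asked for in \cite{LR}: it embeds into each of its Kurepa subtrees on a final segment of levels. Indeed, such a subtree contains a cone $T[s]$. Let $\delta=\Ht(s)+\omega$, and let $h$ be a bijection from $T_\delta$ onto $T_\delta\cap T[s]$. By Lemma \ref{homogeneous}, the map $t\mapsto h(t\rest\delta)*t$ is an isomorphism from $T\rest[\delta,\omega_1)$ onto $T[s]\rest[\delta,\omega_1)$.

Our argument concerns one particular tree. The iteration of \cite{LR} gives information of a different kind, beyond Theorem \ref{old}, since it can be applied to any everywhere Kurepa tree in a model of $\GCH$ which satisfies a certain stationarity hypothesis. We have not reproved that statement or the general iteration lemmas behind it.

\end{document}
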